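\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\sE{\mathcal E}\def\sF{\mathcal F}\def\sG{\mathcal G}\def\sC{\mathcal C}
\def\sB{\mathcal B}\def\sH{\mathcal H}\def\sQ{\mathcal Q}\def\Ex{\mathfrak E}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\I{\mathbb I}\def\bP{\mathbb P}\def\bE{\mathbb E}
\def\eps{\varepsilon}\def\<{\langle}\def\>{\rangle}\def\1{\mathbf 1}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The reflection principle on Sierpi\'nski carpets]{The reflection principle characterizes Brownian motion on generalized Sierpi\'nski carpets}
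\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a continuous process on a generalized Sierpi\'nski carpet which obeys the reflection principle at every scale is Brownian motion run by an independent clock. Neither reversibility nor the Markov property is assumed. We extend the uniqueness theorem of Barlow, Bass, Kumagai and Teplyaev to non-reversible diffusions, and the convergence theorem of Cao and Chen to randomly unfolded stationary ergodic motions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Brownian motion on $\R^d$ is canonical for two reasons. Up to speed, it is the only diffusion that is invariant under all isometries. By Donsker's invariance principle and its extensions, it is also the scaling limit of motions whose microscopic rules are almost arbitrary. Reversibility is a hypothesis of neither statement. Both statements have counterparts on generalized Sierpi\'nski carpets ({\it GSC}\,s). To our knowledge, these have been proved only for reversible Markov processes, by comparing Dirichlet forms. This paper shows that spatial symmetry alone is enough.

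We begin with the state spaces. Fix integers $d\ge2$ and $L\ge3$, and put $F_0:=[0,1]^d$. Let $\sQ_n$ be the closed cubes of the grid $L^{-n}\Z^d$ in $F_0$, and let $\Psi_Q:F_0\to Q$ be the homothety onto $Q\in\sQ_n$. Choose a union $F_1\subsetneq F_0$ of $m$ cubes of $\sQ_1$, and set $F_n:=\bigcup_{Q\in\sQ_1,\,Q\subset F_1}\Psi_Q(F_{n-1})$. The set $F:=\bigcap_nF_n$ is a {\it GSC} if the following hold.
\begin{enumerate}[label=(SC\arabic*)]
\item Every isometry of $F_0$ maps $F_1$ onto itself.
\item $F_1$ has connected interior.
\item If $n\geq1$ and $S$ is a cube made of $2^d$ members of $\sQ_n$, then the interior of $F_1\cap S$ is empty or connected.
\item $[0,1]\times\{0\}^{d-1}\subset F_1$.
\end{enumerate}
Let $\sQ_n(F)$ be the $m^n$ cubes of $\sQ_n$ inside $F_n$, and let $\mu$ be the normalized Hausdorff measure on $F$, of dimension $d_f=\log m/\log L$.

Barlow and Bass \cite{BB1,BB2} constructed diffusions on $F$ as subsequential limits of reflected Brownian motions on $F_n$. Kusuoka and Zhou \cite{KZ} gave a construction from graphs. Barlow, Bass, Kumagai and Teplyaev \cite{BBKT} proved that, up to speed, there is only one \emph{$\mu$-symmetric} diffusion that respects the local symmetries of $F$. We fix one, call it Brownian motion and denote it by $B$. Its walk dimension is $d_w\geq2$, and $\tau:=L^{d_w}$ is its time scaling factor. Cao and Chen \cite{CC} proved that reflected Brownian motion on $F_n$, accelerated by $(\tau/L^2)^n$, converges along the full sequence.

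To state our results we fold $F$ by all of its local symmetries. Let
\[
\Delta_n:=\{x\in\R^d:0\le x_1\le\dots\le x_d\le L^{-n}/2\},
\]
and let $\varphi_n(x)\in\Delta_n$ be the increasing rearrangement of the numbers $\dist(x_i,L^{-n}\Z)$. The $d+1$ facets of $\Delta_n$ are its \emph{walls}. Repeated reflection in the walls tiles $\R^d$ by copies of $\Delta_n$, called \emph{chambers}. Let $\Omega_n$ be the set of chambers contained in $F_n$. For $c\in\Omega_n$ and $z\in\Delta_n$, let $c(z)$ be the point of $c$ that $\varphi_n$ maps to $z$. Writing $\avg$ for the arithmetic mean, define
\[
f^c(x):=f\big(c(\varphi_n(x))\big),\qquad \Theta_nf:=\avg_{c\in\Omega_n}f^c .
\]
For a $\mu$-symmetric diffusion, the local symmetry assumed in \cite{BBKT} implies that the semigroup commutes with every $\Theta_n$. This condition makes sense without reversibility. A \emph{Feller diffusion} below is a conservative Feller process with continuous paths.

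\begin{theorem}\label{T1}
Let $X$ be a Feller diffusion on $F$ whose semigroup commutes on $C(F)$ with $\Theta_n$ for every $n\ge0$. Then there is $\sigma\ge0$ such that, from every starting point, $X$ has the law of $(B_{\sigma t})_{t\ge0}$.
\end{theorem}

The Markov property can be dropped as well. A continuous path $\gamma$ in $\Delta_n$ can be lifted to $F_n$ at random. The lift copies $\gamma$ inside a chamber. Whenever $\gamma$ is on a wall, the chamber is chosen afresh, uniformly among the members of $\Omega_n$ that contain the current point. We call this lift the \emph{unfolding} of $\gamma$. Definition \ref{D:unfold} makes it precise for every continuous $\gamma$. A continuous process $X$ in $F_n$ \emph{obeys the reflection principle at level $n$} if, conditionally on $X_0$ and on the path $\varphi_n(X)$, it is the unfolding of $\varphi_n(X)$ started at $X_0$. The model is the fact that, given the absolute value of a linear Brownian motion, the signs of its excursions are independent fair coins.

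\begin{theorem}\label{T2}
A continuous process $X$ in $F$ obeys the reflection principle at every level if and only if it has the law of $(B_{a(t)})_{t\ge0}$, where $a$ is a continuous nondecreasing process with $a(0)=0$ and, conditionally on $(B_0,a)$, the process $B$ is a Brownian motion started at $B_0$.
\end{theorem}

This comes from an invariance principle in which nothing is assumed about the microscopic motion. For a path $\gamma$ in $\Delta_n$, let $N_\gamma(t)$ be the least number of closed intervals into which $[0,t]$ can be cut so that $\gamma$ avoids some wall on each of them.

\begin{theorem}\label{T3}
For each $n$, let $\gamma_n:[0,\infty)\to\Delta_n$ be any continuous path. There are nondecreasing functions $a_n$, depending only on $n$ and $\gamma_n$, with
\[
C^{-1}\big(N_{\gamma_n}(t)-1\big)\le\tau^na_n(t)\le CN_{\gamma_n}(t),\qquad C=C(F),
\]
and the following property. If $X^n$ is the unfolding of $\gamma_n$ started at $x_n$, and $x_n\to x$, then $X^n$ can be coupled with a Brownian motion $B$ started at $x$ so that, for every $T<\infty$,
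\[
\sup\big\{|X^n_t-B_{a_n(t)}|:\ a_n(t)\le T\big\}\to0\quad\text{in probability}.
\]
\end{theorem}

When the microscopic motion is stationary, the clocks converge along the full sequence.

\begin{theorem}\label{T4}
Let $\gamma$ be a stationary ergodic continuous process in $\Delta_0$ which almost surely meets every wall, and suppose $\bE N_\gamma(1)<\infty$. There is a deterministic $\sigma\in(0,\infty)$ such that the following holds for almost every $\gamma$. If $X^n$ is the unfolding of $t\mapsto L^{-n}\gamma(\tau^nt)$ started at $x_n$, and $x_n\to x$, then $X^n$ converges weakly in $C([0,\infty);\R^d)$ to $(B_{\sigma t})_{t\ge0}$ started at $x$.
\end{theorem}

\begin{remark}
(a) Taking $\gamma$ to be reflected Brownian motion in $\Delta_0$ gives \cite[Theorem 1.1]{CC}. One may add any smooth drift that is equivariant under the reflections, whether or not it is a gradient. See Corollary \ref{C:markov}.

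(b) Take $\gamma(t)=\varphi_0(z+tv)$, where $z$ is uniform in $F_0$ and $v$ has rationally independent coordinates. Then $X^n$ is a light ray in $F_n$, with perfect mirrors on $\partial F_n$ and half-silvered mirrors between chambers. It converges to Brownian motion on $F$.

(c) All four theorems use the full symmetry group of the cube, and we obtain no rate of convergence. In particular they do not cover the reversible anisotropic diffusions studied by Cao, Chen and Qiu \cite{CCQ}.
\end{remark}

The proofs start from the observation that, given the folded path, the law of the chamber evolves by a product of orthogonal projections. Because $\Delta_n$ is a simplex, a stretch of the path that misses one wall has bounded range, and a stretch that meets all walls dissipates energy in all directions. So every such product, in any order, satisfies ellipticity and sector estimates with constants that depend only on $F$ (Proposition \ref{P:sector}). These estimates take the place of the Harnack inequality, which we never need for the unknown process. They imply that every local invariant bilinear form bounded by the Brownian form is a multiple of it, and then that long products of projections are close to the heat semigroup.

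Several ideas come from earlier work. Reflection arguments on carpets originate in \cite{BB1,BB2}. Averaging over folded copies, and the subtraction of one form from another in Theorem \ref{T:rigid}, come from \cite{BBKT}. The plan of identifying the speed at one large scale and transferring it to all larger scales is that of \cite{CC}. The transfer there uses energy minimization and trace theorems, while ours uses finite-dimensional algebra. Sector estimates for products of projections go back to Delyon and Delyon \cite{DD}. On the Sierpi\'nski gasket, where finite ramification is available, Barlow and Perkins \cite{BP} proved uniqueness without assuming reversibility. On the line, characterizations like Theorem \ref{T2} are known from the theory of Ocone martingales \cite{Oc,CV,BL}. We take the existence of $B$, its self-similarity and its heat kernel estimates as known.

Section \ref{sec2} constructs the unfolding, and Section \ref{sec3} collects facts about the Brownian form. Section \ref{sec4} proves the estimates for products of projections. Section \ref{sec5} classifies invariant forms, and Section \ref{sec6} identifies the limits of products. Section \ref{sec7} compares different levels and ends with the proofs of Theorems \ref{T1}--\ref{T4}. A displacement estimate is proved in Appendix \ref{secA}.

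Constants $C$ depend only on $F$ and may change from line to line. The main notation introduced later is as follows.

\smallskip
$\I$, $H_i$, $I(z)$, $\Pi_I$, $M_n$: walls and projections; Section \ref{sec21}

$N(W)$, $\Pi_W$, $U_W$, $Y$: length, operators and chain of a word; Section \ref{sec22}

$(\sE,\sF)$, $P_t$, $(\lambda_l,e_l)$, $K_h$, $D_n$: the Brownian form and related objects; Section \ref{sec3}

\section{Chambers and random unfolding}\label{sec2}

\subsection{Stars and projections}\label{sec21}
Label the walls of $\Delta_n$ as $H_i$, $i\in\I:=\{0,\dots,d\}$, consistently under scaling. For $z\in\Delta_n$ put $I(z):=\{i:z\in H_i\}$. This is a proper subset of $\I$. Fix $r_0>0$ such that no subset of $\Delta_0$ of diameter at most $r_0$ meets all walls.

The reflections in the walls generate the group $G_n$ of signed permutations of coordinates composed with translations by $L^{-n}\Z^d$. It acts simply transitively on chambers, and the stabilizer of $z\in\Delta_n$ is generated by the reflections in the walls through $z$; see \cite[Chapter 4]{Hu}. Hence the relation $c(z)=c'(z)$ on $\Omega_n$ depends only on $I=I(z)$. We write it $c\sim_Ic'$ and call its classes \emph{$I$-stars}. A star has at most $M:=2^dd!$ members.

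Give $\Omega_n$ the uniform probability measure. Let $\Pi_I$ be the orthogonal projection of $\ell^2(\Omega_n)$ that averages over each $I$-star. Put $\Pi_i:=\Pi_{\{i\}}$ and $\Pi_I^\perp:=1-\Pi_I$. Then
\begin{equation}\label{e:absorb}
\Pi_I\Pi_J=\Pi_J\Pi_I=\Pi_I\qquad\text{if }J\subset I.
\end{equation}
The set $\{x\in F_n:I(\varphi_n(x))\subset I\}$ is the disjoint union, over the $I$-stars $R$, of the relatively closed sets
\begin{equation}\label{e:OR}
O_R:=\{c(z):c\in R,\ I(z)\subset I\}.
\end{equation}

By (SC1), $c(z)\in F$ if and only if $z\in F$. The measure $\mu$ charges no hyperplane. Indeed, $F$ contains the vertices of $F_0$, so for some $j$ every hyperplane misses one of the $j$-th generation subcells of each cell. Thus $f\mapsto f(c(L^{-n}z))$ identifies
\[
L^2(F;\mu)=\sH\otimes\ell^2(\Omega_n),\qquad \sH:=L^2(\Delta_0;\mu\circ\varphi_0^{-1}).
\]
The operator $\Theta_n$ averages over $c$. Let $M_n$ be the operator that averages over $z$. We identify its range with $\ell^2(\Omega_n)$. The norm and inner product of $L^2(F;\mu)$ are written $\|\cdot\|$ and $\<\cdot,\cdot\>$.

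\begin{lemma}\label{L:star}
The equivalence relation $\sim_I$ is generated by the relations $\sim_{\{i\}}$, $i\in I$.
\end{lemma}

\begin{proof}
A star is the set of members of $\Omega_n$ that contain some point $x$. We show that the cubes of $\sQ_n(F)$ containing $x$ are linked through common $(d-1)$-dimensional faces. Then the interior of $F_n$ is connected near $x$, and remains so when the faces of chambers of codimension two are removed. This gives the lemma.

For $n=1$, move $x$ to a point of $L^{-2}\Z^d$ in the same open face of the level one grid. Apply (SC3) to the cube of side $2L^{-2}$ centered there, shifted into $F_0$ if necessary. Now let $Q,Q'\in\sQ_{n+1}(F)$ contain $x$. By induction their parents are linked by cubes containing $x$. Reflect $Q$ successively in the common faces of this chain. By (SC1), this links $Q$ to a cube that contains $x$ and has the same parent as $Q'$. The case $n=1$ applies inside that parent.
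\end{proof}

\begin{lemma}\label{L:nest}
Let $n=k+j$. Each member of $\Omega_n$ is uniquely of the form $b(a)$, where $b\in\Omega_k$, $a\in\Omega_n$ and $a\subset\Delta_k$. In these coordinates
\[
\Pi^{(n)}_J=\sum_IV_{J,I}\otimes\Pi^{(k)}_I .
\]
The matrices $V_{J,I}$ are symmetric and nonnegative, and after scaling they depend only on $j$, $J$ and $I$. Their sum over $I$ is stochastic, and $V_{J,I}(a,\cdot)=0$ unless $a$ meets the walls $H_i$, $i\in I$, of $\Delta_k$. In particular $\Pi_J^{(n)}M_n$ commutes with $\Theta_k$.
\end{lemma}

\begin{proof}
The first assertion follows from $G_k\subset G_n$ and (SC1). Take $z\in\Delta_n$ with $I(z)=J$, and let $I$ index the walls of $\Delta_k$ through $a(z)$. Then $b(a(z))=b'(a'(z))$ if and only if $a(z)=a'(z)$ and $b\sim_Ib'$. So the $J$-star of $b(a)$ is the product of $\{a':a'(z)=a(z)\}$ and the $I$-star of $b$.
\end{proof}

\subsection{Words}\label{sec22}
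A \emph{letter} is a proper subset of $\I$. A \emph{word} is a nonempty finite sequence $W=(J_1,\dots,J_r)$ of letters. At each level $n$ it defines operators
\[
\Pi_W:=\Pi_{J_r}\cdots\Pi_{J_1}\ \text{ on }\ell^2(\Omega_n),\qquad U_W=U_W^{(n)}:=\Pi_WM_n\ \text{ on }L^2(F;\mu).
\]
We call $W$ a \emph{block} if its \emph{type} $J_1\cup\dots\cup J_r$ is a proper subset of $\I$. The \emph{length} $N(W)$ is the least number of blocks whose concatenation is $W$. We always decompose from the left, taking each block as long as possible. This produces $N(W)$ blocks, and \emph{the types of two consecutive blocks cover $\I$}. Reversing a word preserves its length and replaces $U_W$ by its adjoint. Also
\begin{equation}\label{e:subadd}
N(W)+N(W')-1\le N(WW')\le N(W)+N(W').
\end{equation}
An \emph{infinite word} is a sequence of letters with infinitely many blocks.

The \emph{chain} of $W$ is the Markov chain on $\Omega_n$ which, on reading the letter $J$, jumps to a uniformly chosen member of its $J$-star. Its density evolves by $\Pi_W$. Let $c_j$ be its state after $j$ blocks. We identify chambers with their barycenters, and let $Y$ be the linear interpolation of $Y_{j\tau^{-n}}:=c_j$. During a block the chain stays in one star, so it moves by at most $CL^{-n}$.

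\subsection{Unfolding}
Let $\gamma$ be a continuous path in $\Delta_n$. Call a compact time interval \emph{simple}, with letter $J$, if $I(\gamma(r))\subset J$ throughout the interval, with equality for some $r$. Every sufficiently short interval containing a given time is simple. So repeated bisection of non-simple intervals cuts any $[s,t]$ into finitely many simple ones. Their letters form \emph{the word of $\gamma$ on $[s,t]$}. Let $\Pi_\gamma[s,t]$ be its matrix.

If a simple interval with letter $J$ is cut into simple intervals, then the new letters are subsets of $J$ and one of them is $J$. By \eqref{e:absorb}, all partitions into simple intervals therefore give the same matrix. They also give the same length, which is $N_\gamma(t)$ when $s=0$. In particular $\Pi_\gamma[t,u]\,\Pi_\gamma[s,t]=\Pi_\gamma[s,u]$.

\begin{definition}\label{D:unfold}
Let $x=c(\gamma(0))$ with $c\in\Omega_n$. Let $\xi$ be the Markov process on $\Omega_n$ that starts at $c$ and whose law evolves from time $s$ to time $t>s$ by $\Pi_\gamma[s,t]$. The \emph{unfolding of $\gamma$ started at $x$} is the continuous version of $X_t:=\xi_t(\gamma(t))$.
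\end{definition}

By \eqref{e:absorb}, the law of $X$ does not depend on the choice of $c$. To see that a continuous version exists, suppose $\gamma([s,t])$ has diameter $\delta\le r_0L^{-n}$, and let $I$ index the walls it meets. Then $\xi_s\sim_I\xi_t$, and $\gamma(t)$ is within $C\delta$ of $\bigcap_{i\in I}H_i$. Hence $|X_t-X_s|\le C\delta$ almost surely.

To attach an infinite word to $\gamma$, concatenate its words on the intervals $[j,j+1]$, or use any locally finite partition into simple intervals. If only finitely many blocks are completed, keep the first letter of the unfinished block and then append $\{0\},\dots,\{d\}$ periodically. Let $\tau^n\theta(t)$ be the number of blocks that $\gamma$ has completed by time $t$. The unfolding and the chain of this word can be realized together so that
\begin{equation}\label{e:XY}
|X_t-Y_{\theta(t)}|\le CL^{-n},\qquad N_\gamma(t)-1\le\tau^n\theta(t)\le N_\gamma(t).
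\end{equation}

\begin{proposition}\label{P:feller}
A Feller diffusion $X$ on $F$ or on $F_n$ whose semigroup commutes with $\Theta_n$ obeys the reflection principle at level $n$, for every initial law.
\end{proposition}

\begin{proof}
Put $Z:=\varphi_n(X)$ and $\Lambda(z,\cdot):=\avg_c\delta_{c(z)}$. Let $P^X_t$ be the semigroup, and set $\bar P_tu:=\Lambda P_t^X(u\circ\varphi_n)$. Commutation gives
\[
P_t^X(u\circ\varphi_n)=(\bar P_tu)\circ\varphi_n,\qquad \Lambda P_t^X=\bar P_t\Lambda .
\]
By the first identity, the law of the future of $Z$ given the past of $X$ depends only on the present value of $Z$. By the second identity and \cite[Theorem 2]{RP}, if $X_0$ has law $\Lambda(z,\cdot)$, then $X_t$ has law $\Lambda(Z_t,\cdot)$ given $Z|_{[0,t]}$.

Let $I=I(z)$. The measure $\Lambda(z,\cdot)$ has one atom $x_R$ for each $I$-star $R$. Let $E$ be the event that $I(Z_s)\subset I$ for all $s\le t$. On $E$ the continuous path $X$ stays in one of the sets \eqref{e:OR}, so $X_0=x_R$ if and only if $X_t\in O_R$. Conditioning on this gives the following. If $X$ starts at $x_R$, then on $E$, given $Z|_{[0,t]}$, the point $X_t$ has the law of $c(Z_t)$ with $c$ uniform in $R$.

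Now start $X$ anywhere, and consider the event that $[0,t]$ is simple for $Z$ with letter $I$. Apply the strong Markov property at the first visit of $Z$ to $\bigcap_{i\in I}H_i$. On this event $X$ is then at $x_R$, where $O_R\ni X_0$. So the conditional law of $X_t$ is the one prescribed by $\Pi_I$.

Finally fix times $t_1<\dots<t_r$. Bisection of the intervals between them yields one of countably many partitions, and which one occurs is determined by $Z$. On each of these events, apply the preceding paragraph and the Markov property at the partition times. By the first identity, conditioning also on the later part of $Z$ changes nothing. This gives the finite-dimensional laws of Definition \ref{D:unfold}.
\end{proof}

\section{The Brownian form and its discretization}\label{sec3}

Let $(\sE,\sF)$ be the strongly local regular Dirichlet form of $B$ on $L^2(F;\mu)$, and let $P_t$ be its semigroup. Let $\Gamma(f)$ be the energy measure, with total mass $\sE(f):=\sE(f,f)$. Put $\sC:=\sF\cap C(F)$. We use the following results of \cite{BB2,BBKT}, in the form given in \cite[Sections 1 and 3, Appendix A]{CC}.
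\begin{enumerate}[label=(D\arabic*)]
\item $\sE$ is invariant under the isometries of $F_0$. A function $f\in C(F)$ is in $\sC$ if and only if $f\circ\Psi_Q\in\sC$ for all $Q\in\sQ_n(F)$. In that case $\sE(f)=\sum_Q(\tau/m)^n\sE(f\circ\Psi_Q)$, and the term indexed by $Q$ equals $\Gamma(f)(Q)$.
\item $B$ is a Feller diffusion with a continuous heat kernel. For $t\le1$ the kernel is bounded above and below by expressions of the form
\[
C't^{-d_f/d_w}\exp\big(-C''(|x-y|^{d_w}/t)^{1/(d_w-1)}\big).
\]
\item Each face of $F$ has positive capacity. For $Q\in\sQ_n(F)$ there is $w_Q\in\sC$ with $0\le w_Q\le1$ and $\sE(w_Q)\le C(\tau/m)^n$, which is $1$ on $Q$ and $0$ on the cubes of $\sQ_n(F)$ disjoint from $Q$.
\end{enumerate}
By (D2), $\sF$ embeds compactly in $L^2$. There is an orthonormal eigenbasis $e_0=1,e_1,\dots$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Put $P_\infty f:=\int f\,d\mu$. For $f\in L^2$ and $h>0$ define
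\begin{equation}\label{e:K}
K_h(f):=\inf_{v\in\sF}\big\{\|f-v\|^2+h\sE(v)\big\}=\sum_{l\ge1}\frac{h\lambda_l}{1+h\lambda_l}\<f,e_l\>^2 .
\end{equation}
This extends continuously to $h\in[0,\infty]$. It increases in $h$, and $K_h(f)/h$ decreases in $h$.

We will use a pasting rule: \emph{if $g\in\sC$, and $g'\in C(F)$ equals either $0$ or $g$ at each point, then $g'\in\sC$.} To prove it, let $g_\delta:=g-((-\delta)\vee g\wedge\delta)$, and define $g'_\delta$ in the same way. The compact sets $\{|g|\ge\delta,\,g'=g\}$ and $\{|g|\ge\delta,\,g'=0\}$ are disjoint, so $g'_\delta$ is the product of $g_\delta$ and a member of $\sC$. By locality $\sE(g_\delta')\le\sE(g)$. Now let $\delta\to0$.

\begin{lemma}\label{L:Eadd}
If $f\in\sF$, then $f^c\in\sF$ for all $c\in\Omega_n$, and $\sE(f)=\avg_c\sE(f^c)$. The semigroup $P_t$ commutes with $\Theta_n$, and $B$ obeys the reflection principle at every level. The transition function of $L^n\varphi_n(B_{\tau^{-n}t})$ does not depend on $n$.
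\end{lemma}

\begin{proof}
By density we may take $f\in\sC$. Let $n=0$. On $F_0$, the map $\varphi_0$ is a composition of folds along single symmetry hyperplanes of the cube. If $\pi$ is such a fold and $\rho$ is the corresponding reflection, then $f\circ\pi-f$ equals $0$ or $f\circ\rho-f$ at each point. So $f\circ\pi\in\sC$, and therefore $f^c\in\sC$.

Since $f=f^c$ on $c$, the measures $\Gamma(f)$ and $\Gamma(f^c)$ agree there; see \cite[Theorem 4.3.8]{CF}. Let $\nu(x)$ be the number of members of $\Omega_0$ that contain $x$. Both $\nu$ and $\Gamma(f^c)$ are invariant under the isometries of $F_0$. Hence
\[
\sE(f)=\sum_c\int_c\nu^{-1}d\Gamma(f^c)=\avg_c\sE(f^c).
\]

For general $n$, write $c=\Psi_Q(c')$ with $c'\in\Omega_0$. Then $f^c\circ\Psi_{Q'}=(f\circ\Psi_Q)^{c'}$ for every $Q'\in\sQ_n(F)$, so the first assertion follows from (D1).

Polarization gives $\sE(f,\Theta_ng)=\sE(\Theta_nf,\Theta_ng)$. Thus $\Theta_n$ commutes with $P_t$, and Proposition \ref{P:feller} applies. Finally, (D1) gives $\sE(u\circ L^n\varphi_n)=\tau^n\sE(u\circ\varphi_0)$, and the two sides are finite for the same continuous $u$. These $u$ form a core for both folded forms, as one sees by applying $\Theta_n$ and $\Theta_0$ to $\sC$. This proves the last assertion.
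\end{proof}

For $f\in\sH\otimes\ell^2(\Omega_n)$, and in particular for $f\in\ell^2(\Omega_n)$, define
\[
D_n(f):=\sum_{i\in\I}\|\Pi_i^\perp f\|^2 .
\]
Then $D_n(M_nf)\le D_n(f)$. By Lemma \ref{L:star} and \eqref{e:absorb},
\begin{equation}\label{e:Dcomp}
\|\Pi_I^\perp f\|^2\le CD_n(f),\qquad D_n(f)\le C\big(\|\Pi_I^\perp f\|^2+\|\Pi_{J}^\perp f\|^2\big)\quad\text{if }I\cup J=\I .
\end{equation}

\begin{lemma}\label{L:disc}
\begin{enumerate}[\rm(a)]
\item $\|f-M_nf\|^2+D_n(f)\le CK_{\tau^{-n}}(f)$ for $f\in L^2$.
\item There are linear maps $\Ex_n:\ell^2(\Omega_n)\to\sC$ with $\|\Ex_nu-u\|^2+\tau^{-n}\sE(\Ex_nu)\le CD_n(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in\sC$ vanish on a face and have mean $\bar g\ne0$. Testing the capacity of the face with $1-g/\bar g$, and using $\lambda_1>0$, gives $\bar g^2\le C\sE(g)$. Let $Q,Q'\in\sQ_n(F)$ share a face. Apply this bound, after scaling, to the difference between $f|_Q$ and the mirror image of $f|_{Q'}$. With the spectral gap in each cell and (D1), we obtain
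\begin{equation}\label{e:PI}
\inf_{a\in\R}\int_{Q\cup Q'}|f-a|^2d\mu\le C\tau^{-n}\Gamma(f)(Q\cup Q'),\qquad f\in\sC .
\end{equation}
This also holds for $Q=Q'$. Summing, the left side of (a) is at most $C\tau^{-n}\sE(f)$. It is also at most $C\|f\|^2$, and (a) follows.

For (b), let $\chi_Q:=w_Q/\sum_{Q'}w_{Q'}$, and let $u_Q$ be the mean of $u$ on $Q$. Put $\Ex_nu:=\sum_Qu_Q\chi_Q$. On $Q$ we have $\Ex_nu-u_Q=\sum_{Q'\cap Q\ne\emptyset}(u_{Q'}-u_Q)\chi_{Q'}$, and $\Gamma(\chi_{Q'})(Q)\le C(\tau/m)^n$. By Lemma \ref{L:star}, chambers in intersecting cubes are joined by a bounded number of steps across facets. Summing over $Q$ gives (b).
\end{proof}

\section{Products of projections}\label{sec4}

The constants in this section depend neither on the level nor on the word.

\begin{lemma}\label{L:block}
There is $\vartheta<1$ such that the matrix $T$ of any block of type $I$ satisfies $T\Pi_I=\Pi_IT=\Pi_I$ and $\|T\Pi_I^\perp\|\le\vartheta$.
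\end{lemma}

\begin{proof}
The identities follow from \eqref{e:absorb}. The matrix $T$ acts on each $I$-star $R$ separately. Let $u$ satisfy $\sum_Ru=0$ and $\sum_Ru^2=1$. Its values spread over at least $M^{-1/2}$. So $R$ splits into nonempty sets $R_\pm$ with $\min_{R_+}u-\max_{R_-}u\ge M^{-3/2}$. By Lemma \ref{L:star}, some letter of the block has a star that meets both sets. The letters before the first such letter do not decrease the gap. That letter then lowers $\sum_Ru^2$ by at least $M^{-3}/2$. We may take $\vartheta^2=1-M^{-3}/2$.
\end{proof}

\begin{lemma}\label{L:word}
Let $W$ have length $N$ and block matrices $T_1,\dots,T_N$. For $u,v\in\ell^2(\Omega_n)$ put $u_j:=T_j\cdots T_1u$ and $\delta(u):=\|u\|^2-\|u_N\|^2$. Then
\begin{gather}
\sum_{j=1}^{N-1}D_n(u_j)\le C\delta(u),\label{e:w1}\\
|\<u-u_N,v\>|^2\le C\delta(u)\,ND_n(v),\label{e:w2}\\
\delta(u)+\|u-u_N\|^2\le CND_n(u).\label{e:w3}
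\end{gather}
\end{lemma}

\begin{proof}
Let $I_j$ be the type of $T_j$, and put $a_j:=\|\Pi_{I_j}^\perp u_{j-1}\|$. By Lemma \ref{L:block}, $(1-\vartheta^2)\sum a_j^2\le\delta(u)$ and $\|\Pi_{I_j}^\perp u_j\|\le a_j$. Since $I_j\cup I_{j+1}=\I$, \eqref{e:Dcomp} gives $D_n(u_j)\le C(a_j^2+a_{j+1}^2)$. This proves \eqref{e:w1}.

Next, $1-T_j=\Pi_{I_j}^\perp(1-T_j)\Pi_{I_j}^\perp$. So $|\<u_{j-1}-u_j,v\>|\le Ca_jD_n(v)^{1/2}$, and \eqref{e:w2} follows by summation. The left side of \eqref{e:w3} equals $2\<u-u_N,u\>$, so \eqref{e:w3} follows from \eqref{e:w2} with $v=u$.
\end{proof}

\begin{proposition}\label{P:sector}
Let $W$ have length $N$. Put $U:=U_W^{(n)}$, $h:=N\tau^{-n}$ and $\delta(f):=\|f\|^2-\|Uf\|^2$. The following hold for $f,g\in L^2$ and $v\in\sF$.
\begin{enumerate}[\rm(a)]
\item $|\<f-Uf,v\>|^2\le C\delta(f)\,h\sE(v)$.
\item $|\<f-Uf,g\>|^2\le CK_h(f)K_h(g)$ and $\|f-Uf\|^2\le CK_h(f)$.
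\item If $N\ge2$, then $K_h(f)\le C\delta(f)\le2C\<f-Uf,f\>$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\delta(f)=\|f-M_nf\|^2+\delta(M_nf)$ and
\[
\<f-Uf,v\>=\<f-M_nf,v-M_nv\>+\<M_nf-Uf,M_nv\>.
\]
So (a) follows from \eqref{e:w2} and Lemma \ref{L:disc}(a).

The nonnegative quadratic form $\delta(f)+\|f-Uf\|^2=2\<f-Uf,f\>$ is at most $4\|f\|^2$. By (a) it is at most $Ch\sE(f)$. Hence it is at most $CK_h(f)$. Writing $g=v+(g-v)$ and using (a) again gives (b).

For (c), apply \eqref{e:w1} to $M_nf$ and choose $w=u_j$ with $ND_n(w)\le C\delta(f)$. Applying \eqref{e:w3} to the remaining blocks gives $\|Uf-w\|^2\le C\delta(f)$. Then, by \eqref{e:w2},
\[
\|f-w\|^2=\delta(f)+\|Uf-w\|^2-2\<M_nf-Uf,w\>\le C\delta(f).
\]
Take $v=\Ex_nw$ in \eqref{e:K}.
\end{proof}

The next proposition is proved in Appendix \ref{secA}. Put $\alpha:=1/(4d_w)$.

\begin{proposition}\label{P:move}
Let $W$ have length $N$, with $h:=N\tau^{-n}\le1$, and let its chain start with density $p$. Then
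\begin{enumerate}[\rm(a)]
\item $\|\Pi_Wp\|^2\le Ch^{-d_f/d_w}$;
\item $\bP(|c_N-c_0|>s)\le C\|p\|\,h^{-d}\exp\big(-s/(Ch^{1/d_w})\big)$ for $s>0$;
\item $\bE|c_N-c_0|^q\le C_qh^{2\alpha q}$ for $q\ge1$.
\end{enumerate}
\end{proposition}

By (c) and Kolmogorov's criterion, the $\alpha$-H\"older constant of $Y$ on any time interval of length at most one has moments of all orders. The bounds are uniform in the level, the word and the initial law.

\section{Rigidity of invariant forms}\label{sec5}

Call a bilinear form $\sB$ on $\sF$, not necessarily symmetric, \emph{invariant} if the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item $|\sB(f,g)|\le C_\sB\,\sE(f)^{1/2}\sE(g)^{1/2}$ for some constant $C_\sB$.
\item $\sB(f,g)=0$ if $f$ and $g$ are bounded and have disjoint supports.
\item $\sB(\Theta_nf,g)=\sB(f,\Theta_ng)$ for every $n$.
\end{enumerate}
These forms make up a vector space that contains $\sE$.

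\begin{theorem}\label{T:rigid}
Every invariant form is a multiple of $\sE$.
\end{theorem}

We first show that invariant forms are additive over chambers. We then show that their resolvents are averages of the operators $U_W$, so that Proposition \ref{P:sector} applies to them.

Fix $n$. Let $\sG$ be the Hilbert space of $f\in L^2$ with $f^c\in\sF$ for all $c\in\Omega_n$, with squared norm $\|f\|^2+\avg_c\sE(f^c)$. By Lemma \ref{L:Eadd}, $\sF$ is a closed subspace of $\sG$. For $0<\eps<r_0L^{-n}$, let $\zeta_i$ be the indicator of $\{x:\dist(\varphi_n(x),H_i)<\eps\}$, and put
\[
\sG_\eps:=\{f\in\sG:\zeta_i\Pi_i^\perp f=0\text{ for all }i\in\I\}.
\]

\begin{lemma}\label{L:Badd}
The spaces $\sG_\eps$ are contained in $\sF$, and their union is dense in $\sF$. Every invariant form satisfies
\begin{equation}\label{e:Badd}
\sB(f,g)=\avg_{c\in\Omega_n}\sB(f^c,g^c),\qquad f,g\in\sF .
\end{equation}
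\end{lemma}

\begin{proof}
Take a fine partition of unity in $\sC$, restrict it to $\Delta_n$, and compose with $\varphi_n$. This gives a finite partition of unity by functions $\chi=\Theta_n\chi\in\sC$ whose supports have images in $\Delta_n$ of diameter less than $\eps/2$.

Let $f,g\in\sG_\eps$ be bounded. Let $\chi,\chi'$ be two members of the partition with intersecting supports. Let $S\subset\Delta_n$ be the image of the union of their supports, and let $I$ index the walls that meet $S$. By Lemma \ref{L:star}, $\Pi_If=f$ and $\Pi_Ig=g$ on $\varphi_n^{-1}(S)$. Choose a chamber $c_R$ in each $I$-star $R$, and put $u_R:=\chi f^{c_R}$ and $v_R:=\chi'g^{c_R}$. Then
\[
\chi f=\sum_R\1_{O_R}u_R,\qquad\chi'g=\sum_R\1_{O_R}v_R .
\]
The sets $O_R\cap\varphi_n^{-1}(S)$ are disjoint and compact, so $\1_{O_R}\chi\in\sC$ by the pasting rule. Thus each term above is in $\sF$, and so is $f$. By truncation, $\sG_\eps\subset\sF$. By (B2) and (B3),
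\[
\sB(\chi f,\chi'g)=\sum_R\sB(\1_{O_R}u_R,v_R)=\sum_R\sB\big(\Theta_n(\1_{O_R}u_R),v_R\big)=\sum_R\frac{\#R}{\#\Omega_n}\sB(u_R,v_R).
\]
This is \eqref{e:Badd} for the pair $\chi f,\chi'g$. If the supports of $\chi$ and $\chi'$ are disjoint, both sides of \eqref{e:Badd} vanish for that pair. So \eqref{e:Badd} holds on $\sG_\eps$, and it remains to prove density.

For $\delta>0$ define $\Phi:\R^{\Omega_n}\to\R^{\Omega_n}$ by
\[
\Phi(y)_c:=y_c-\operatorname{Leb}\Big((-\infty,y_c]\cap\bigcup_{c'}[y_{c'},y_{c'}+\delta]\Big).
\]
Its Lipschitz constant is bounded independently of $\delta$, and $|\Phi(y)_c-y_c|\le\delta\,\#\Omega_n$. Moreover $\Phi(y)_c=\Phi(y)_{c'}$ whenever $|y_c-y_{c'}|\le\delta$. Given $f\in\sC$, define $f_\delta$ by $(f_\delta^c)_c:=\Phi((f^c)_c)$. These functions are bounded in $\sG$ and converge uniformly to $f$. By uniform continuity of $f$, each lies in some $\sG_\eps$. So $f$ is in the weak closure, hence in the closure, of the subspace $\bigcup_\eps\sG_\eps$.
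\end{proof}

Let $\iota(\sB)$ be the infimum of $\sB(f,f)/\sE(f)$ over nonconstant $f\in\sF$. If $\iota(\sB)>0$ and $\lambda>0$, the Lax--Milgram theorem defines $R_\lambda:L^2\to\sF$ by
\[
\lambda\<R_\lambda f,g\>+\sB(R_\lambda f,g)=\<f,g\>\qquad\text{for all }g\in\sF .
\]

\begin{lemma}\label{L:hull}
Let $\sB$ be invariant with $\iota(\sB)>0$. Then $\lambda M_nR_\lambda M_n$ lies in the closed convex hull of the operators $U_W^{(n)}$.
\end{lemma}

\begin{proof}
We have $\|\lambda R_\lambda\|\le1$ and $\lambda R_\lambda1=1$, and $R_\lambda$ commutes with $\Theta_n$. For $u\in\sC$, (B2) gives $\sB((u-\delta)^+,(u+\delta)^-)=0$. Since $u\mapsto u^+$ is continuous on $\sF$, it follows that $\sB(u^+,u^-)=0$ for all $u\in\sF$. Testing the equation with $g=(R_\lambda f)^-$ now shows that $R_\lambda$ preserves positivity.

Extend $\sB$ to $\sG$ by \eqref{e:Badd}. The resolvent of the extension is $\bar R_\lambda\otimes1$, where $\bar R_\lambda$ is the restriction of $R_\lambda$ to the range $\sH$ of $\Theta_n$. Given $f\in\ell^2(\Omega_n)$ and $\rho>0$, let $u\in\sG$ solve
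\begin{equation}\label{e:penal}
\lambda\<u,g\>+\sB(u,g)+\rho\sum_i\<\zeta_i\Pi_i^\perp u,g\>=\lambda\<f,g\>\qquad\text{for all }g\in\sG .
\end{equation}
With $\lambda':=\lambda+\rho(d+1)$, this reads
\[
u=(\bar R_{\lambda'}\otimes1)\Big(\lambda f+\rho\sum_i\big(\zeta_i\otimes\Pi_i+(1-\zeta_i)\otimes1\big)u\Big).
\]
The Neumann series converges, because $\rho(d+1)<\lambda'$. After expansion, each term is the tensor product of a positivity preserving operator on $\sH$ and a matrix $\Pi_W$. Hence $M_nu=\sum_Wp_W\Pi_Wf$, with $p_W\ge0$ independent of $f$. Taking $f=1$ gives $\sum p_W=1$.

Taking $g=u$ in \eqref{e:penal} shows that $u$ is bounded in $\sG$, and that $\zeta_i\Pi_i^\perp u\to0$ as $\rho\to\infty$. So $u$ converges weakly to the Galerkin approximation of $\lambda R_\lambda f$ in $\sG_\eps$. By Lemma \ref{L:Badd} and C\'ea's lemma, this approximation converges to $\lambda R_\lambda f$ as $\eps\to0$.
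\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rigid}]
We claim that there is $C_0$, depending only on $F$, such that every invariant form with $\iota(\sB)>0$ satisfies
\begin{equation}\label{e:univ}
|\sB(f,g)|\le C_0\,\iota(\sB)\,\sE(f)^{1/2}\sE(g)^{1/2}.
\end{equation}
The theorem follows from this. For any invariant $\sB$, the form $\sB-(\iota(\sB)-\eps)\sE$ is invariant and has $\iota=\eps$. Apply \eqref{e:univ} to it and let $\eps\to0$.

To prove the claim, use Lemma \ref{L:hull} to write $\lambda R_\lambda$ as a strong limit, as $n\to\infty$, of convex combinations of the $U_W^{(n)}$. Along a subsequence, the corresponding laws of $h=N(W)\tau^{-n}$ converge to a probability measure $\pi_\lambda$ on $[0,\infty]$. Average Proposition \ref{P:sector}(b) and (c). Words of length one contribute at most $K_{\tau^{-n}}(f)\to0$ to the average of $K_h(f)$. We obtain
\begin{equation}\label{e:mix}
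\begin{gathered}
\int K_h(f)\,d\pi_\lambda\le C\<f-\lambda R_\lambda f,f\>,\\
|\<f-\lambda R_\lambda f,g\>|^2\le C\int K_h(f)\,d\pi_\lambda\int K_h(g)\,d\pi_\lambda .
\end{gathered}
\end{equation}
Let $f,g\in\sF$ and $u:=\lambda R_\lambda f$. The identity $\sB(u,u)+\lambda\|u-f\|^2=\sB(u,f)$ shows that $u\to f$ weakly in $\sF$ as $\lambda\to\infty$. Hence $\lambda\<f-u,g\>=\sB(u,g)\to\sB(f,g)$.

Put $k_h(f):=(1+h^{-1})K_h(f)$. By \eqref{e:K}, this is continuous in $h\in[0,\infty]$, with $k_0(f)=\sE(f)$, $k_h(f)\le C\sE(f)$ and $k_h(e_1)\ge1\wedge\lambda_1$. So by \eqref{e:mix} with $f=e_1$, the measures $\lambda\frac h{1+h}\pi_\lambda(dh)$ have bounded mass as $\lambda\to\infty$. Let $\nu$ be a subsequential limit, and put $q(f):=\int k_h(f)\,\nu(dh)$. Then
\begin{equation}\label{e:q}
\nu(\{0\})\sE(f)\le q(f)\le C\sB(f,f),\qquad|\sB(f,g)|^2\le Cq(f)q(g).
\end{equation}
By \eqref{e:Badd} and \eqref{e:q}, for every $n$,
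\[
q(f)\le C\int\avg_{c\in\Omega_n}k_h(f^c)\,\nu(dh).
\]
The integrand equals $\sE(f)$ at $h=0$ and is at most $C\sE(f)$ everywhere. For $h>0$ it is at most $(1+h^{-1})\|f-M_nf\|^2$, which tends to $0$. Thus $q(f)\le C\nu(\{0\})\sE(f)$. Since $\nu(\{0\})\le C\iota(\sB)$ by \eqref{e:q}, this proves \eqref{e:univ}.
\end{proof}

\section{Convergence of operators and chains}\label{sec6}

\begin{lemma}\label{L:inf}
There is $C_1=C_1(F)$ with the following property. Let $U_k=U_{W_k}^{(n_k)}$, where $N(W_k)\ge2$ and $h_k:=N(W_k)\tau^{-n_k}\to0$. Then there is $\sigma\in[C_1^{-1},C_1]$ such that, along a subsequence,
\[
h_k^{-1}\<f-U_kf,g\>\to\sigma\sE(f,g)\qquad\text{for all }f,g\in\sF .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{P:sector}(b) and separability, a subsequence converges to a form $\sB$ that satisfies (B1) with $C_\sB\le C$. Proposition \ref{P:move}(b) with $p=1$ gives (B2), and Lemma \ref{L:nest} gives (B3). So $\sB=\sigma\sE$ by Theorem \ref{T:rigid}. The lower bound on $\sigma$ follows from Proposition \ref{P:sector}(c), since $K_h(f)/h\to\sE(f)$ as $h\to0$.
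\end{proof}

Let $\mathcal A$ be the set of Lipschitz functions $A$ on $[0,\infty)$ with $A(0)=0$ and $C_1^{-1}\le A'\le C_1$. It is compact for locally uniform convergence. For an infinite word at level $n$, let $U[s,t]$ be the operator on $L^2$ of the blocks with indices in $(s\tau^n,t\tau^n]$. If there are no such blocks, it is $M_n$.

\begin{proposition}\label{P:limit}
Let $W_k$ be infinite words at levels $n_k\to\infty$. There are a subsequence and $A\in\mathcal A$ such that
\[
U_k[s_k,t_k]\to P_{A(t)-A(s)}\quad\text{strongly, whenever }s_k\le t_k,\ s_k\to s,\ t_k\to t<\infty .
\]
\end{proposition}

\begin{proof}
Put $u^i_k(t):=U_k[0,t]e_i$. By Proposition \ref{P:sector}(a), for $s<t$,
\[
|\<u_k^i(s)-u_k^i(t),e_l\>|^2\le C\lambda_l\,(t-s+\tau^{-n_k})\big(\|u_k^i(s)\|^2-\|u_k^i(t)\|^2\big).
\]
By the Arzel\`a--Ascoli and Helly theorems we may assume that, for all $i$ and $t$, $u_k^i(t)$ has a weak limit $u^i(t)$ and $\|u_k^i(t)\|$ has a limit $y_i(t)$. Summing the square root of the displayed bound over disjoint intervals shows that $\<u^i(\cdot),e_l\>$ is absolutely continuous.

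By \eqref{e:w1} and Fatou's lemma, almost every $t$ satisfies
\[
\liminf_k\sum_i2^{-i}\tau^{n_k}D_{n_k}(u_k^i(t))<\infty .
\]
Fix such a $t$ at which all the functions $\<u^i(\cdot),e_l\>$ are differentiable. Use Lemma \ref{L:disc}(b) and the compact embedding of $\sF$. Along a subsequence depending on $t$, we get $u_k^i(t)\to u^i(t)$ in norm and $u^i(t)\in\sF$, for every $i$. In particular $y_i(t)=\|u^i(t)\|$. Along that subsequence, for each $h>0$,
\[
\<u^i(t)-u^i(t+h),e_l\>=\lim_k\big\<(1-U_k[t,t+h])u^i(t),e_l\big\>.
\]
For $h=1/j$, choose $k$ so large that $\tau^{-n_k}\le h^2$ and the error in this limit is at most $h^2$ for all $i,l\le j$. Lemma \ref{L:inf} then gives one number $\sigma(t)\in[C_1^{-1},C_1]$ such that
\[
\frac d{dt}\<u^i(t),e_l\>=-\sigma(t)\lambda_l\<u^i(t),e_l\>\qquad\text{for all }i,l .
\]
The function $\<u^1(\cdot),e_1\>$ never vanishes, by Gronwall's inequality. So $\sigma$ is measurable. With $A(t):=\int_0^t\sigma$ we obtain $u^i(t)=P_{A(t)}e_i$.

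The monotone function $y_i$ agrees almost everywhere with the continuous function $\|u^i\|$, hence at every $t>0$. Thus $U_k[0,t]\to P_{A(t)}$ strongly for every $t$. If $t'<t$, or $t'=t=0$, Proposition \ref{P:sector}(b) gives
\[
\limsup_k\|U_k[0,t_k]f-U_k[0,t']f\|^2\le CK_{t-t'}(f).
\]
So $U_k[0,t_k]\to P_{A(t)}$ as well. Finally, $U_k[s_k,t_k]U_k[0,s_k]=U_k[0,t_k]$, and $P_{A(s)}$ has dense range.
\end{proof}

\begin{corollary}\label{C:ops}
Let $U_k=U_{W_k}^{(n_k)}$, where $n_k\to\infty$ and $N(W_k)\tau^{-n_k}\to h\in[0,\infty]$. Along a subsequence, $U_k$ and $U_k^*$ converge strongly to $P_s$ for some $s\in[h/C_1,C_1h]$. If $h>0$, the convergence is in operator norm.
\end{corollary}

\begin{proof}
If $h=0$, use Proposition \ref{P:sector}(b). Otherwise extend $W_k$ to an infinite word by appending blocks, and apply Proposition \ref{P:limit}. When $h=\infty$, use also that $\|U_k[0,t]f-P_\infty f\|$ decreases in $t$. The same argument applies to the reversed words, and the strong limit of $U_k^*$ must equal its weak limit $P_s$.

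Let $h>0$ and let $f_k\to0$ weakly. Since $P_s$ is compact, it suffices to show that $\|U_kf_k\|\to0$. By \eqref{e:w1} and Lemma \ref{L:disc}(b), we can split the word so that $U_k=U_k''U_k'$ and $(U_k'f_k)$ is relatively compact. By the first part, $U_k''$ converges strongly along subsequences. So $(U_kf_k)$ is relatively compact. It converges weakly to $0$, because $U_k^*$ converges strongly.
\end{proof}

For an infinite word $W$ at level $n$, define a continuous nondecreasing function $A_W^{(n)}$ as follows. At $s\in\tau^{-n}\Z_+$ it is $-\lambda_1^{-1}\log\|U[0,s]e_1\|$, truncated to the interval $[s/C_1,C_1s]$. Between these points it is linear.

\begin{proposition}\label{P:chain}
Along the subsequence of Proposition \ref{P:limit}, $A_{W_k}^{(n_k)}\to A$ locally uniformly. If the starting chambers converge to $x$, then the chains $Y^k$ converge weakly to $B\circ A$ with $B_0=x$.
\end{proposition}

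\begin{proof}
The functions $A_{W_k}^{(n_k)}$ are monotone and converge pointwise, which gives the first assertion. The chains are tight by Proposition \ref{P:move}(c). Let $Y$ be a subsequential limit, so that $Y_0=x$.

Fix $s>0$. By Proposition \ref{P:move}(a), the densities of the chains at time $s$ are bounded in $L^2$. So they converge weakly to a density of $Y_s$. For $t<t'$ the transition operators $U_k[t,t']^*$ converge strongly to $P_{A(t')-A(t)}$, by Corollary \ref{C:ops}. Passing to the limit in the finite-dimensional laws shows that, after time $s$, the process $Y$ is a Brownian motion started at $Y_s$ and run by the clock $A-A(s)$. Let $s\to0$ and use the Feller property of $B$.
\end{proof}

\section{Convergence of clocks}\label{sec7}

Corollary \ref{C:ops} attaches a time to a long word at the level where the word has macroscopic effect. We now show that the same time, rescaled, works at all higher levels. The error does not grow with the level.

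\begin{proposition}\label{P:levels}
For each $\eps>0$ there are $N_0\ge2$ and $\delta_0>0$ with the following property. For every word $W$ of length $N\ge N_0$ there is $\beta(W)\in(0,2C_1N]$ such that
\[
\big|\big\<(U_W^{(n)}-P_{\beta(W)\tau^{-n}})f,g\big\>\big|\le\eps\,K_h(f)^{1/2}K_h(g)^{1/2}
\]
for all $f,g\in L^2$ and all $n$ with $h:=N\tau^{-n}\le\delta_0$.
\end{proposition}

\begin{proof}
Let $\delta_0\le1/(2C_1)$ be chosen below. Let $j$ be the least integer with $\delta:=N\tau^{-j}\le\delta_0$. It is large when $N_0$ is large. Write $n=k+j$ with $k\ge0$. For $s\le2C_1\delta$, put $S^{(k)}:=U_W^{(k+j)}-P_{s\tau^{-k}}$.

\smallskip
\noindent\textbf{Step 1: decomposition.} By Lemmas \ref{L:nest} and \ref{L:Eadd}, on $\sH\otimes\ell^2(\Omega_k)$ we have
\[
U_W^{(k+j)}=\sum_wV_w\otimes\Pi_w^{(k)},\qquad P_{s\tau^{-k}}=\sum_wV'_w\otimes\Pi_w^{(k)} .
\]
The sums are over words $w$. The operators $V_w$ and $V_w'$ are given by nonnegative kernels and \emph{do not depend on $k$}. The first is a product of matrices $V_{J,I}$. It describes the folded chain at level $j$, on the event that the letters $I$ of Lemma \ref{L:nest} spell $w$. The second describes $\varphi_0(B)$ on $[0,s]$, on the event that its word is $w$. Hence
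\begin{equation}\label{e:S}
S^{(k)}=\bar S\otimes1-\sum_{N(w)=1}(V_w-V_w')\otimes(1-\Pi_w^{(k)})-E^{(k)},
\end{equation}
where $E^{(k)}$ is the corresponding sum over $N(w)\ge2$. Here $\bar S:=\sum_w(V_w-V_w')$ is the restriction of $S^{(k)}$ to the range of $\Theta_k$. It satisfies $\bar S1=\bar S^*1=0$.

\smallskip
\noindent\textbf{Step 2: words with several blocks.} Let $H$ be the $\alpha$-H\"older constant on $[0,\delta]$ of the chain of $W$ at level $j$. Over a time $(r_0/2H)^{1/\alpha}$ the chain moves by at most $r_0/2+CL^{-j}$. So, for large $j$, the letters of $w$ produced during this time form a block. Thus $N(w)\le1\vee\lceil\xi\rceil$, where $\xi:=\delta(2H/r_0)^{1/\alpha}$. By Proposition \ref{P:move}(c), from every starting chamber,
\[
\bE[N(w);\,N(w)\ge2]\le2\bE\xi^2\le C\delta^2 .
\]
The same bound holds for the reversed word. By (D2) it also holds for $B$, which is reversible. These bounds control the row and column sums of $\Lambda:=\sum_{N(w)\ge2}N(w)(V_w+V_w')$. So $\|\Lambda\|\le C\delta^2$ by Schur's test.

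By \eqref{e:w2} and \eqref{e:w3}, $|\<u-\Pi_wu,v\>|\le CN(w)D_k(u)^{1/2}D_k(v)^{1/2}$ on $\ell^2(\Omega_k)$. Integrating against the kernels gives
\begin{equation}\label{e:E}
|\<E^{(k)}f,g\>|\le C\delta^2D_k(f)^{1/2}D_k(g)^{1/2}.
\end{equation}
In particular $\|E^{(k)}\|\le C\delta^2$.

\smallskip
\noindent\textbf{Step 3: single blocks.} A block of type $I$ acts on each $I$-star separately. Its action is determined by the relations $\sim_J$, $J\subset I$, on that star. Stars have at most $M$ members, so finitely many such structures occur over all levels. Hence the sequences $(1-\Pi_w^{(k)})_{k\ge0}$ with $N(w)=1$ span a finite-dimensional space.

Choose blocks $w_1,\dots,w_r$ that give a basis. Choose $k_0$ such that this basis remains linearly independent when restricted to $k\le k_0$. These choices depend only on $F$. The coordinates of any block in this basis are bounded, since $\|\Pi_w\|\le1$. So the middle sum in \eqref{e:S} equals $\sum_{l\le r}S_l\otimes(1-\Pi_{w_l}^{(k)})$, with bounded operators $S_l$ that do not depend on $k$.

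Put $\eta:=\max_{k\le k_0}\|S^{(k)}\|$. Then $\|\bar S\|\le\eta$. By \eqref{e:S} and Step 2, the middle sum has norm at most $C(\eta+\delta^2)$ for $k\le k_0$. Pair it with unit vectors of $\sH$ and use linear independence. This gives $\|S_l\|\le C(\eta+\delta^2)$.

Now let $k$ be arbitrary. Since $\bar S1=\bar S^*1=0$,
\[
|\<(\bar S\otimes1)f,g\>|\le\eta\,\|f-M_kf\|\,\|g-M_kg\|.
\]
By Lemma \ref{L:block} and \eqref{e:Dcomp}, each term of the middle sum contributes at most $C\|S_l\|D_k(f)^{1/2}D_k(g)^{1/2}$. Combine these bounds with \eqref{e:E}, Lemma \ref{L:disc}(a) and $K_{\tau^{-k}}\le\delta^{-1}K_h$. We obtain
\begin{equation}\label{e:final}
|\<S^{(k)}f,g\>|\le C(\delta+\eta/\delta)\,K_h(f)^{1/2}K_h(g)^{1/2}\qquad\text{for all }k\ge0 .
\end{equation}

\smallskip
\noindent\textbf{Step 4: choice of $s$.} Fix $\delta_0$ so that $C\delta_0\le\eps/2$ in \eqref{e:final}. Consider any sequence of words with $N\to\infty$. Along a subsequence $\delta\to\delta_*\in[\delta_0/\tau,\delta_0]$. By Corollary \ref{C:ops} we may assume that $U_W^{(k+j)}\to P_{s_k\tau^{-k}}$ in norm for each $k\le k_0$, with $0<s_k\le C_1\delta_*$.

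The restrictions of $U_W^{(k+j)}$ to $\sH$ do not depend on $k$. The folded Brownian semigroup takes different values at different times. So all the $s_k$ are equal. It follows that the infimum of $\eta$ over $0<s\le2C_1\delta$ tends to $0$ as $N\to\infty$, uniformly in $W$. Choose $N_0$, and then $s$, so that $C\eta/\delta\le\eps/2$. Put $\beta(W):=s\tau^j$.
\end{proof}

We can now prove the theorems of Section \ref{sec1}.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $P^X_t$ be the semigroup of $X$. For $f\in C(F)$ we have $\Theta_nf\to\int f\,d\mu$ uniformly. So commutation implies that $\mu$ is invariant for $X$. Start $X$ from $\mu$. Its initial chamber is then uniform and independent of $\varphi_n(X)$. By Proposition \ref{P:feller}, $M_nP_t^XM_n=\bE U_W^{(n)}$, where $W$ is the word of $\varphi_n(X)$ on $[0,t]$.

Metrize weak convergence of contractions by the norm $\sum_{i,l}2^{-i-l}|\<Se_i,e_l\>|$. By Corollary \ref{C:ops}, the distance from $U_W^{(n)}$ to the compact set $\{P_s:s\in[0,\infty]\}$ tends to $0$, uniformly in $W$. Hence $P_t^X=\int P_s\,\pi_t(ds)$ for some probability measure $\pi_t$ on $[0,\infty]$. In particular $X$ is $\mu$-symmetric, and $P_t^Xe_l=e^{-\eta_lt}e_l$ for some $\eta_l\in[0,\infty)$. For $l\ge1$ we have $1-e^{-s\lambda_l}\le(\lambda_l/\lambda_1)(1-e^{-s\lambda_1})$, and so $\eta_l\le\eta_1\lambda_l/\lambda_1$.

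Thus the domain of the Dirichlet form of $X$ contains $\sF$, and the form satisfies (B1) and (B3) there. It is regular because $X$ is Feller. It is local because $X$ has continuous paths \cite[Theorem 4.5.1]{FOT}. By Theorem \ref{T:rigid}, $\eta_l=\sigma\lambda_l$ for some $\sigma\ge0$ and all $l$. So $P_t^X=P_{\sigma t}$ on $L^2$, and hence on $C(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $W_n$, $Y^n$ and $\theta_n$ be attached to $\gamma_n$ as in \eqref{e:XY}. Put $A_n:=A_{W_n}^{(n)}$ and $a_n:=A_n\circ\theta_n$. The bounds on $a_n$ follow from \eqref{e:XY}. Let $\eta_n$ be the infimum, over all couplings of $Y^n$ and $B$, of
\[
\bE\sum_{T\ge1}2^{-T}\Big(1\wedge\sup_{s\le T}|Y_s^n-B_{A_n(s)}|\Big).
\]
By Proposition \ref{P:chain} and Skorokhod's representation, every subsequence has a further subsequence along which $\eta_n\to0$. So $\eta_n\to0$. Since $a_n(t)\le T$ implies $\theta_n(t)\le C_1T$, the theorem follows from \eqref{e:XY}.
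\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For continuous nondecreasing $a$ we have $\Pi_{\gamma\circ a}[s,t]=\Pi_\gamma[a(s),a(t)]$. So the ``if'' part follows from Lemma \ref{L:Eadd}.

Conversely, let $X$ obey the reflection principle at every level. On an extended probability space, attach $W_n,Y^n,\theta_n,A_n$ to the path $\varphi_n(X)$ as above. Given $(X_0,\varphi_n(X))$, the process $Y^n$ is the chain of $W_n$. Regard $\theta_n$ as an element of the compact space $[0,\infty]^{\mathbb Q_+}$. The distance from $A_n$ to $\mathcal A$ tends to $0$ uniformly, by Proposition \ref{P:chain}. The $Y^n$ are tight, by Proposition \ref{P:move}(c). So $(X,Y^n,A_n,\theta_n)$ has a subsequential limit in law $(X,Y,A,\theta)$, with $A\in\mathcal A$.

Let $\Phi$ be a bounded continuous function on path space. Proposition \ref{P:chain} applies to every sequence of words and starting points. Hence
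\[
\bE[\Phi(Y^n)\mid X_0,\varphi_n(X)]-\bE_{X_0}[\Phi(B\circ A_n)]\to0
\]
uniformly, where the second expectation is over $B$ only. Therefore, given $(X_0,A,\theta)$, the process $B:=Y\circ A^{-1}$ is a Brownian motion started at $X_0$.

Use Skorokhod's representation to make the convergence almost sure. The function $\theta_n$ increases by steps of size $\tau^{-n}$. So by \eqref{e:XY}, for rational $q<q'$, any finite sequence of positions of $Y$ during $(\theta(q),\theta(q'))$ is visited in the same order by $X$ during $[q,q']$. Brownian motion on $F$ is ergodic, so it makes infinitely many oscillations of a fixed size. The continuous path $X$ makes finitely many on $[0,q]$. Hence $\theta(q)<\infty$. Brownian motion is constant on no interval, so continuity of $X$ also excludes jumps of $\theta$. Thus $\theta$ extends continuously to $[0,\infty)$, and $X=Y\circ\theta=B\circ a$ with $a:=A\circ\theta$.
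\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{e:subadd} and the subadditive ergodic theorem, $N_\gamma(t)/t$ converges almost surely and in $L^1$ to a constant $\kappa<\infty$. The function $\bE N_\gamma(t)-1$ is superadditive, and it is positive for large $t$. So $\kappa>0$. In \eqref{e:XY} we therefore have $\theta_n(t)\to\kappa t$ locally uniformly. By Proposition \ref{P:chain}, it suffices to find a deterministic $\sigma$ such that, almost surely, every subsequential limit $A$ in Proposition \ref{P:limit} satisfies $A(\kappa t)=\sigma t$.

Fix $\eps>0$, and take $N_0$ and $\beta$ from Proposition \ref{P:levels}. For $R>0$, let $W_i$ be the word of $\gamma$ on $[(i-1)R,iR]$. Call it \emph{good} if $N_0\le N(W_i)\le2\kappa R$, and \emph{bad} otherwise. By convergence in $L^1$, we have $\bE[N(W_1);W_1\text{ bad}]\le\eps^2R$ for all large $R$. Choose such an $R$ for which the shift by $R$ is ergodic; this excludes only countably many values. Put $\beta_i:=\beta(W_i)$ for good words and $\beta_i:=0$ for bad words. Let $\sigma_\eps:=\bE\beta_1/R$.

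Fix $t>0$ and let $n$ be large. Put
\[
p:=\lfloor t\tau^n/R\rfloor,\qquad h_i:=N(W_i)\tau^{-n},\qquad s_i:=\tau^{-n}(\beta_1+\dots+\beta_i).
\]
Let $u_0:=e_1$, $u_i:=U_{W_i}^{(n)}u_{i-1}$ and $\delta_i:=\|u_{i-1}\|^2-\|u_i\|^2$. Then $\sum\delta_i\le1$, $s_p\le4C_1\kappa t$, and
\[
e^{\lambda_1s_p}\<u_p,e_1\>-1=\sum_{i=1}^pe^{\lambda_1s_i}\big\<(U_{W_i}^{(n)}-P_{\beta_i\tau^{-n}})u_{i-1},e_1\big\>.
\]
For a good word, the inner product has absolute value at most $C\eps(\delta_ih_i)^{1/2}$, by Propositions \ref{P:levels} and \ref{P:sector}(c). For a bad word it has absolute value at most $C(\delta_ih_i)^{1/2}$, by Proposition \ref{P:sector}(a). The sum of $h_i$ over good words is at most $2\kappa t$. By Birkhoff's theorem, almost surely and for all $t$, the sum over bad words has limit at most $\eps^2t$, and $s_p\to\sigma_\eps t$.

The vector $u_p$ is obtained from $U[0,\theta_n(pR\tau^{-n})]e_1$ by applying at most one more block. So along the subsequence that defines $A$, it converges to $P_{A(\kappa t)}e_1$. The Cauchy--Schwarz inequality now gives
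\[
\big|e^{\lambda_1(\sigma_\eps t-A(\kappa t))}-1\big|\le C(F,\kappa,t)\,\eps .
\]
Let $\eps\to0$ along a sequence. The deterministic numbers $\sigma_\eps$ must converge to some $\sigma$, and $A(\kappa t)=\sigma t$ for every limit $A$ and every $t$. Since $A\in\mathcal A$, we have $\kappa/C_1\le\sigma\le C_1\kappa$.
\end{proof}

\begin{corollary}\label{C:markov}
Let $Z$ be a Feller diffusion on $\Delta_0$ that almost surely meets every wall. Suppose that its law at time $t$ converges in total variation to a probability measure $\pi$, uniformly in the starting point. Let $x_n\in F_n$ converge to $x$. Let $X^n$ be the unfolding, started at $x_n$, of $L^{-n}Z_{\tau^nt}$ with $Z_0=L^n\varphi_n(x_n)$. Then $X^n$ converges weakly to $(B_{\sigma t})_{t\ge0}$ started at $x$, where $\sigma>0$ depends only on $F$ and the transition function of $Z$.
\end{corollary}

\begin{proof}
By the Feller property and continuity of paths, the time that $Z$ needs to move a distance $r_0/2$ exceeds a positive constant with probability at least $1/2$, from every point. The strong Markov property gives $\sup_z\bE_zN_Z(t)<\infty$ for every $t$. So Theorem \ref{T4} applies to $Z$ started from $\pi$.

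Given $\eps>0$, choose $t_0$ such that, for every $Z_0$, the law of $Z_{t_0+\cdot}$ is within $\eps$ of the stationary law in total variation. Up to time $t_0\tau^{-n}$, the process $X^n$ moves by at most $CL^{-n}N_Z(t_0)$, which tends to $0$ in probability. After that time apply Theorem \ref{T4}, whose conclusion holds simultaneously for all sequences of starting points that tend to $x$. Let $\eps\to0$.
\end{proof}

The Dirichlet integral on $F_n$ is additive over chambers. So reflected Brownian motion on $F_n$ commutes with $\Theta_n$, and by Proposition \ref{P:feller} it is the unfolding of reflected Brownian motion in $\Delta_n$. Corollary \ref{C:markov} therefore contains \cite[Theorem 1.1]{CC}. It also applies to the image under $\varphi_0$ of any uniformly elliptic diffusion on $\R^d$ with smooth $G_0$-equivariant coefficients.

\appendix
\section{Displacement estimates}\label{secA}

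We prove Proposition \ref{P:move}. Part (a) is a version of Nash's argument. Part (b) uses the exponential weights of Davies \cite{Da}, built from a resolvent in the spirit of Andres and Barlow \cite{AB}.

\begin{proof}[Proof of Proposition \ref{P:move}(a)]
Let $u\in\ell^2(\Omega_n)$ be a probability density and let $k\le n$. By Lemma \ref{L:disc},
\[
\|u\|^2=\|u-M_ku\|^2+\|M_ku\|^2\le C\tau^{n-k}D_n(u)+Mm^k .
\]
Fix a large constant $C_2$. By \eqref{e:w1}, a run of $\lceil C_2\tau^{n-k}\rceil$ blocks takes a density with squared norm $y$ to one with squared norm at most $y/(2m)+Mm^k$. So it improves the bound $2Mm^{k+1}$ to $2Mm^k$. Initially $\|p\|^2\le Mm^n$. After $C\tau^{n-k}$ blocks, the squared norm is therefore at most $2Mm^k$. Choosing the least $k$ for which $W$ has this many blocks, or $k=n$ if there is none, gives (a).
\end{proof}

Put $r:=h^{1/d_w}\in[L^{-n},1]$. For $\psi\in\ell^2(\Omega_n)$, let $\omega(c)$ be the largest oscillation of $\psi$ on a star containing $c$.

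\begin{lemma}\label{L:weight}
For each $x\in F$ there is $\psi\in\ell^2(\Omega_n)$ such that $\psi(c)\ge|c-x|/(Cr)-C$ for all $c$, $\psi(c)\le C$ if $|c-x|\le2\sqrt d\,r$, and
\begin{equation}\label{e:hardy}
\|\omega u\|^2\le C\big(D_n(u)+N^{-1}\|u\|^2\big),\qquad u\in\ell^2(\Omega_n).
\end{equation}
In particular $\omega\le C$.
\end{lemma}

\begin{proof}
Let $g:=h^{-1}\int_0^\infty e^{-t/h}P_t\1_{\{|\cdot-x|<r\}}\,dt$. By (D2), $g\in\sC$ is positive, $g(y)\le Ce^{-|y-x|/(Cr)}$ everywhere, and $g(y)\ge C^{-1}$ for $|y-x|\le3\sqrt d\,r$. So $\psi:=-M_n\log g$ has the stated pointwise bounds.

We have $\sE(g,v)+h^{-1}\<g,v\>\ge0$ for $0\le v\in\sF$. Taking $v=f^2/g$ and using the Cauchy--Schwarz inequality gives
\[
\int f^2\,d\Gamma(\log g)\le4\sE(f)+2h^{-1}\|f\|^2,\qquad f\in\sC .
\]
Let $S_c$ be the union of the cubes of $\sQ_n(F)$ that meet the cube containing $c$. By \eqref{e:PI} and Lemma \ref{L:star},
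\[
\omega(c)^2\mu(c)\le C\tau^{-n}\Gamma(\log g)(S_c).
\]
Let $u^*(c)$ be the maximum of $|u|$ over the cubes that meet $S_c$. Then $\|u^*\|\le C\|u\|$ and $D_n(u^*)\le CD_n(u)$. Also $\Ex_nu^*\ge|u(c)|$ on $S_c$. The sets $S_c$ have bounded overlap, so
\[
\|\omega u\|^2\le C\tau^{-n}\int(\Ex_nu^*)^2\,d\Gamma(\log g).
\]
Now \eqref{e:hardy} follows from Lemma \ref{L:disc}(b) and $h\tau^n=N$. Taking $u=\1_{\{c\}}$ gives $\omega\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:move}(b)]
Let $\eps>0$ be small, depending only on $F$. Let $T$ be a block matrix of type $I$, and put $S:=e^{\eps\psi}Te^{-\eps\psi}-T$. Work on a single $I$-star, on which $\eps\psi$ has oscillation $o\le1$. There $\|S\|\le Co$ and $S=\eps(\psi T-T\psi)+O(o^2)$. Since $\Pi_IT=T\Pi_I=\Pi_I$, we get $\|\Pi_IS\Pi_I\|\le Co^2$. By Lemma \ref{L:block}, for $v$ supported in this star,
\[
\|(T+S)v\|^2\le\|v\|^2-(1-\vartheta^2)\|\Pi_I^\perp v\|^2+Co\|v\|\|\Pi_I^\perp v\|+Co^2\|v\|^2 .
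\]

Let $T_j$ and $I_j$ be the block matrices and types of $W$. Put $v_j:=e^{\eps\psi}T_je^{-\eps\psi}v_{j-1}$, $a_j:=\|\Pi_{I_j}^\perp v_{j-1}\|$ and $b_j:=\eps\|\omega v_j\|$. Summing over stars gives
\[
\|v_j\|^2\le\|v_{j-1}\|^2-\tfrac12(1-\vartheta^2)a_j^2+Cb_{j-1}^2,\qquad\|\Pi_{I_j}^\perp v_j\|\le a_j+Cb_{j-1}.
\]
By \eqref{e:hardy} and \eqref{e:Dcomp}, we have $b_0\le C\|v_0\|$ and, for $1\le j<N$,
\[
b_j^2\le C\eps^2\big(a_j^2+a_{j+1}^2+b_{j-1}^2+N^{-1}\|v_j\|^2\big).
\]
Sum these inequalities over $j$. For small $\eps$ the terms in $a_j$ and $b_j$ are absorbed, leaving
\[
\|v_l\|^2\le C\|v_0\|^2+CN^{-1}\sum_{j<l}\|v_j\|^2,\qquad l\le N .
\]
By Gronwall's inequality, $\|e^{\eps\psi}\Pi_We^{-\eps\psi}\|\le C$. With the pointwise bounds of Lemma \ref{L:weight}, this gives
\[
\bP\big(|c_0-x|\le2\sqrt d\,r,\ |c_N-c_0|>s\big)\le C\|p\|e^{-s/(Cr)} .
\]
Sum over $x$ in an $r$-net of $F$, which has at most $Cr^{-d}\le Ch^{-d}$ points.
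\end{proof}

\begin{proof}[Proof of Proposition \ref{P:move}(c)]
Put $N_i:=\lfloor2^{-i}N\rfloor$ and $h_i:=2^{-i}h$. Suppose $N_{i+1}\ge1$. Apply (a) to the first $N_{i+1}$ blocks, and (b) to the next $N_i-N_{i+1}$ blocks. Since $1/d_w=4\alpha$, we obtain
\[
\bP\big(|c_{N_i}-c_{N_{i+1}}|>h_i^{2\alpha}\big)\le Ch_i^{-C}\exp\big(-h_i^{-2\alpha}/C\big).
\]
As $F_0$ is bounded, this increment has $L^q$ norm at most $C_qh_i^{2\alpha}$. Also $|c_1-c_0|\le CL^{-n}\le Ch^{2\alpha}$. Summing over $i$ proves (c).
\end{proof}

\end{document}
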